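# A Sublinear Approximation Algorithm for Sparse Spanners of Minimum Dilation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given $n$ points in a metric space and an integer $k\ge1$, we seek a graph on the points that has at most $n-1+k$ edges and minimum dilation. In Euclidean space, dilation $O(n/k)$ is always attainable and is optimal in the worst case. However, no $o(n)$-approximation was known for any fixed $k\geq 1$, even in the plane.

We give a polynomial-time $\tilde O(n^{32/33})$-approximation that works for every $k$ and every metric and never exceeds the edge budget. If the optimal dilation is $c$, our graph has dilation $\tilde O(c^{33}k)$. With $(1+\varepsilon)k$ extra edges in place of $k$, the dilation becomes $\tilde O(c^{33}/\varepsilon)$. No bound depends on the spread or the dimension.

## 1 Introduction

A network that connects $n$ sites needs $n-1$ links, and each further link can be spent on shortening detours. A basic question in network design is where a few further links should go. Formally, let $(X,d)$ be an $n$-point metric space. In a graph $G$ on $X$, the edge $xy$ has length $d(x,y)$, and the *dilation* of $G$ is $\mathrm{dil}(G)=\max_{x\ne y}d_G(x,y)/d(x,y)$. We write $\mathrm{OPT}_k$ for the least dilation of a graph on $X$ with at most $n-1+k$ edges.

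Aronov, de Berg, Cheong, Gudmundsson, Haverkort, Smid and Vigneron [2] determined the worst case in Euclidean space of fixed dimension. They construct a graph of dilation $O(n/(k+1))$ and show that some point sets admit nothing better. On a particular input, their guarantee can be far from $\mathrm{OPT}_k$. Finding the optimum for a given edge budget is NP-hard [9, 15], which leads to the following question.

**Open Problem 1.** *For a fixed $k\ge 1$, can $\mathrm{OPT}_k$ be approximated within a factor $o(n)$ in polynomial time?*

Until recently, even the case $k=0$ was open. De Berg, Conradi, Kramer, Nusser and Wong [4] resolved it in the Euclidean plane with an $\tilde O(n^{14/15})$-approximation. They name sparse spanners among the problems that the tree case had been holding up, but do not treat them. Their result does not carry over to $k\geq1$: for points spaced evenly on a circle, $\mathrm{OPT}_0=\Theta(n)$ while $\mathrm{OPT}_1=O(1)$. To our knowledge, the best ratio for fixed $k\geq1$ has remained $O(n)$.

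### 1.1 Our contribution

We answer Open Problem 1 affirmatively, in arbitrary metric spaces.

**Theorem 1 (Main theorem).** *Given $(X,d)$ and integers $0\le s<k$, one can compute in polynomial time a graph on $X$ with at most $n-1+k+s$ edges and dilation*
$$O\Big(\mathrm{OPT}_k^{33}\cdot\frac{k}{s+1}\cdot\log^6 n\Big).$$

The choice $s=0$ meets the budget exactly. For $0<\varepsilon<1$, the choice $s=\lfloor\varepsilon k\rfloor$ gives dilation $O(\mathrm{OPT}_k^{33}\log^6 n/\varepsilon)$ for every $k$.

**Corollary 2.** *For every $k\ge 1$ there is an $O(n^{32/33}\log^2n)$-approximation for the minimum dilation graph with at most $n-1+k$ edges. Its running time is polynomial, uniformly in $k$. For $k\le n$ the ratio is $O\big(\frac nk(k^2/n)^{1/33}\log^2n\big)$.*

The ratio $n/k$ therefore improves by a polynomial factor whenever $k\le n^{1/2-\Omega(1)}$.

Our starting point is the method of [4]. It grows a tree scale by scale, using stars at well-separated junctions, and the construction can fail only if the points contain an obstruction. We run such a construction on subsets of $X$ and *count* its failures. Disjoint failures force independent cycles in the optimal graph, so few cuts remove them all.

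### 1.2 Other related work

**Graph augmentation.** Gudmundsson and Wong [13] add $j$ edges to a given graph and approximate the best dilation within $O(j)$. Buchin, Buchin, Gudmundsson and Wong [6] give a bicriteria version. In our problem all $n-1+k$ edges must be chosen, so $j$ is at least linear. Both papers analyze a greedy algorithm, using linear dependence and girth respectively. Our Theorem 7 combines these two ingredients.

**Bounded spread.** For a metric of spread $\Delta$ that embeds into a tree with distortion $c$, Bădoiu, Indyk and Sidiropoulos [3] find a tree embedding of distortion $(c\log n)^{O(\sqrt{\log\Delta})}$. Nayyeri and Raichel [16] embed into a given host of bounded treewidth, in time that depends on the spread and exponentially on the distortion.

**Unweighted graphs.** For shortest-path metrics of unweighted graphs, tree distortion has a constant-factor approximation [3, 10]. Carpenter, Fomin, Lokshtanov, Saurabh and Sidiropoulos [8] embed such metrics into subdivisions of an $h$-vertex graph, with distortion $O(c^{24}h^9)$ and in time $8^hn^{O(1)}$.

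## 2 Preliminaries

Distances are rational and $n\ge2$. Euclidean distances can be replaced by a rational metric at the cost of a constant factor. Logarithms are binary, and $c\ge2$ is an integer.

**Excess.** The *excess* $\mathrm{ex}(G)$ of a multigraph is its number of edges, minus its number of vertices, plus its number of components. This is the dimension of its cycle space, over $\mathbb R$ or over $\mathbb F_2$. A connected graph on $X$ has $n-1+\mathrm{ex}(G)$ edges.

**Tree-like sets.** A set $Y\subseteq X$ is *$c$-tree-like* if there is a weighted tree $T$ with $Y\subseteq V(T)$ and $d\le d_T\le c\,d$ on $Y$. We call $T$ a *witness*. We regard the edges of $T$ as segments and write $T[x,y]$ for the path between $x$ and $y$.

Gupta [14] showed how to restrict a weighted tree to any subset of its vertices with distortion at most $8$. Scaling the result and resetting each edge length to $d$ gives the following.

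**Lemma 3 ([14]).** *Given a witness that $Y$ is $c$-tree-like, one can compute in polynomial time a spanning tree of dilation at most $8c$ for any subset of $Y$.*

**Greedy pruning.** For $\Lambda\ge1$, the procedure $\mathrm{Greedy}_\Lambda(G)$ of Althöfer et al. [1] scans the edges of $G$ by nondecreasing length. It keeps $uv$ unless the edges kept so far contain a $uv$-path of length at most $\Lambda\, d(u,v)$. The output has two properties:

- **(G1)** Its dilation is at most $\Lambda\cdot\mathrm{dil}(G)$.
- **(G2)** Each of its cycles is more than $\Lambda$ times as long as the longest edge of that cycle.

We use the following girth bound. It is usually stated for unit lengths, and the weighted form follows by subdividing edges.

**Lemma 4 (Bollobás and Szemerédi [5]).** *There is a constant $\gamma\geq 1$ such that every graph of total length $L$ and excess $D\ge1$ has a cycle of length at most $\gamma L\log(2D)/D$.*

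**Lemma 5.** *For every $j\ge0$, one can compute a graph on $X$ of excess at most $j$ and dilation at most $\Lambda=\gamma(n+j)\log(2j+2)/(j+1)$.*

*Proof.* Apply $\mathrm{Greedy}_\Lambda$ to the complete graph. If the excess exceeds $j$, the output has a subgraph with $n+j$ edges and excess $j+1$. By Lemma 4 with unit lengths, this subgraph has a cycle with at most $\Lambda$ edges. That contradicts (G2). ∎

## 3 Technical overview

Two examples show what the algorithm has to distinguish.

- **The ring.** Points spaced evenly on a circle need one cycle, and without it the dilation is $\Omega(n)$. An algorithm with a tight budget must find such cycles.
- **The ladder.** On $\{1,\dots,n/2\}\times\{0,2\}$, a comb has constant dilation and no cycles. The greedy algorithm first builds both horizontal lines and then needs $\Omega(n/\Lambda)$ rungs. Its cycles are long, but none is necessary.

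Fix an optimal graph $H$ and suppose that $\mathrm{dil}(H)\le c$. We proceed in three phases.

The *cutting phase* selects $O(k\log n)$ points, called *portals*. A pair whose distance is not much smaller than its distance to the portals can afford a detour through them. The remaining pairs split $X$ into components. We try to build a tree on each component and add portals while some attempt fails. In Section 4 we show that at most $k$ failures can be disjoint in $H$, and this drives the progress of the phase.

The *construction phase* attaches the trees to the portals. The resulting graph has dilation $(c\log n)^{O(1)}$ and excess $O(k\log n)$. Distinct components may run in parallel along a single path of $H$, as the two lines of the ladder do. To avoid paying for each of them, we define components at three nested resolutions.

The *pruning phase* applies the greedy algorithm to this graph. The ladder defeats greedy pruning because many short cycles add up to a long one. A graph of small excess has few independent short cycles, which limits this effect. With a suitable threshold, the excess drops to at most $k$.

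The tree construction must have a guarantee polynomial in $c$, so we cannot use [4] as a black box. We keep its junctions, stars and locality invariant. We replace its planar cuts by a merging rule, and its packing argument by a height function.

**Organization.** Section 4 gives two lower bounds on the excess of $H$. Section 5 treats tree-like sets. Section 6 presents the algorithm, and Section 7 lists open questions.

## 4 Obstructions

### 4.1 Detour obstructions

A *detour* in a weighted multigraph is a path that is strictly longer than the distance between its ends. The next proof compares signed lengths of paths, as does the orientation argument for combs in [4].

**Lemma 6 (Detour obstruction).** *A multigraph $M$ with positive edge lengths contains at most $\mathrm{ex}(M)$ edge-disjoint detours.*

*Proof.* Let $P_1,\dots,P_q$ be edge-disjoint detours, and let $Q_i$ be a shortest path with the same start and end as $P_i$. Orient the edges arbitrarily and regard paths as signed edge vectors. Put $\langle f,g\rangle=\sum_e\mathrm{len}(e)f(e)g(e)$.

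Each $z_i=P_i-Q_i$ lies in the real cycle space. The matrix $(\langle z_i,P_j\rangle)_{i,j}$ is the diagonal matrix with entries $\mathrm{len}(P_i)$, minus the matrix $(\langle Q_i,P_j\rangle)_{i,j}$. Since the $P_j$ are edge-disjoint,
$$\sum_j|\langle Q_i,P_j\rangle|\le\mathrm{len}(Q_i)<\mathrm{len}(P_i).$$
The matrix is thus strictly diagonally dominant, and hence invertible. So the $z_i$ are linearly independent. ∎

### 4.2 Cycles that survive pruning

**Theorem 7 (Cycle obstruction).** *Let $G$ and $H$ be connected graphs on $X$ with $\mathrm{dil}(G)\le t$ and $\mathrm{dil}(H)\le c$. Then $G'=\mathrm{Greedy}_\Lambda(G)$ satisfies*
$$\mathrm{ex}(G')\le \mathrm{ex}(H)+O\Big(\frac{ct\log n}{\Lambda}\,\mathrm{ex}(G)\Big).$$

*Proof.* We work over $\mathbb F_2$ and identify edge sets with vectors. Map each edge of $G'$ to a shortest path in $H$ between its ends, and each edge of $H$ to a shortest path in $G$. This defines linear maps $\varphi$ and $\psi$, and both send cycle spaces into cycle spaces. Let $N$ be the kernel of $\varphi$ on the cycle space of $G'$. Then $\mathrm{ex}(G')\le\mathrm{ex}(H)+\dim N$, so it suffices to bound $\dim N$.

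**Short generators.** For an edge $e$ of $G'$, put $y_e=e+\psi\varphi(e)$. This vector lies in the cycle space of $G$, and its total length is at most $(1+ct)\,\mathrm{len}(e)\le 2ct\,\mathrm{len}(e)$. Every $z\in N$ satisfies
$$z=z+\psi\varphi(z)=\sum_{e\in z}y_e.$$

Order the edges of $G'$ as they were scanned. Call $f$ *basic* if $y_f$ is not spanned by the vectors $y_e$ of earlier edges. There are at most $\mathrm{ex}(G)$ basic edges. Call $e$ *closing* if it is the last edge of some nonzero $z\in N$. By Gaussian elimination, there are exactly $\dim N$ closing edges. Moreover, such a $z$ is a sum of vectors $y_f$ with $f$ basic and no later than $e$.

**One scale.** For $i\in\mathbb Z$, let $D_i$ count the closing edges with length in $(2^{i-1},2^i]$. Let $E_i$ consist of the edges of $G'$ that belong to $y_f$ for some basic $f$ with $\mathrm{len}(f)\le2^i$. The total length of $E_i$ is at most
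$$L_i=2ct\sum_{f\text{ basic},\ \mathrm{len}(f)\le2^i}\mathrm{len}(f).$$

Each of the $D_i$ closing edges is the last edge of a cycle contained in $E_i$. It is therefore omitted from the spanning forest of $E_i$ that Kruskal's algorithm builds in our order. Adding these edges to that forest gives a graph of excess $D_i$. Every cycle of this graph contains one of them, so by (G2) it is longer than $\Lambda2^{i-1}$. As $D_i\le n^2$, Lemma 4 yields
$$D_i=O\Big(\frac{L_i\log n}{\Lambda2^i}\Big).$$

**All scales.** A basic edge $f$ contributes $2ct\,\mathrm{len}(f)\sum_{2^i\ge\mathrm{len}(f)}2^{-i}\le4ct$ to $\sum_iL_i/2^i$. Hence $\dim N=\sum_iD_i=O(ct\log n\cdot\mathrm{ex}(G)/\Lambda)$. ∎

## 5 Structuring a tree-like set via junctions

This section provides the subroutine that the cutting phase calls.

**Theorem 8 (Tree test).** *There is a value $\tau=O(c^{12}\log^2n)$ and a polynomial-time algorithm that, given $Y\subseteq X$ and $c$, either computes a witness that $Y$ is $\tau$-tree-like or correctly reports that $Y$ is not $c$-tree-like.*

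Throughout the section, $T$ is a witness that $Y$ is $c$-tree-like. Only the analysis uses $T$. The algorithm reports failure if a step cannot be carried out, or if the final tree is not a witness for $\tau$. We show that neither happens when $T$ exists.

We first build a spanning tree $S$ of $Y$ whose paths have small diameter. We then convert it into a tree whose paths have small length.

### 5.1 A consistent sequence of clusters

Let $r_0$ be half the minimum distance in $Y$, and let $r_i=2^ir_0$. The *clusters* of level $0$ are the singletons. To obtain the clusters of level $i$, start from level $i-1$ and merge two distinct clusters $A,B$ as long as one of the following rules applies:

- **(M1)** Some $a\in A$ and $b\in B$ satisfy $d(a,b)\le r_i$.
- **(M2)** Some $a,a'\in A$ and $b,b'\in B$ satisfy $d(a,a')>c\,\big(d(a,b)+d(a',b')\big)$.

Rule (M2) merges clusters that run side by side, such as the two lines of the ladder. After polynomially many levels a single cluster remains.

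Let $T_K$ denote the smallest subtree of $T$ that contains $K$.

**Lemma 9.** *If $K$ is a cluster of level $i$, every point of $T_K$ is within $T$-distance $cr_i/2$ of $K$.*

*Proof.* We use induction over the merges. Under (M1), the set $T_A\cup T[a,b]\cup T_B$ is connected, and $T[a,b]$ has length at most $cr_i$. So the property holds for $A\cup B$.

Under (M2), it suffices to show that $T_A$ meets $T_B$. If not, both $T[a,b]$ and $T[a',b']$ pass through the point $p$ of $T_A$ nearest to $T_B$. Then
$$d(a,a')\le d_T(a,p)+d_T(p,a')\le d_T(a,b)+d_T(a',b')\le c\big(d(a,b)+d(a',b')\big),$$
which contradicts (M2). ∎

Fix a cluster $K$ of level $i\ge1$. Its *children* are the clusters of level $i-1$ that it contains. Put $r=r_i$ and $R=2cr$, and let $G_K$ be the unweighted graph on $K$ that joins the pairs at distance at most $R$.

Given $x,y\in K$, walk along $T[x,y]$ in steps of length at most $cr$, and replace each stop by a nearest point of $K$. Lemma 9 gives:

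> **(∗)** There is an $xy$-walk in $G_K$ with at most $\lceil d_T(x,y)/(cr)\rceil$ edges, all of whose vertices are within $T$-distance $cr/2$ of $T[x,y]$.

In particular, $G_K$ is connected. The same argument shows that each child induces a connected subgraph of $G_K$.

We partition $K$ using the layering partition of Chepoi and Dragan [11]. Fix a root $o\in K$, and let the *depth* of a vertex be its distance from $o$ in $G_K$. For each $\ell$ and each component of the subgraph induced by depths at least $\ell$, the vertices of depth $\ell$ in that component form a *bag*.

The bags form a rooted tree $\mathcal B$. Every edge of $G_K$ lies inside a bag or joins a bag to its parent, and every vertex other than $o$ has a neighbour in the parent bag. Consequently, the bags met by a child form a subtree of $\mathcal B$.

**Lemma 10.**

1. *Points in bags at distance $j$ in $\mathcal B$ are at distance at most $(j+6c)R$.*
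2. *If two distinct children both meet each of two bags, these bags are at distance at most $24c^3$ in $\mathcal B$.*

*Proof.* Let $x,y$ lie in one bag of depth $\ell$, and let $p$ be the median of $o,x,y$ in $T$. Each edge of $G_K$ corresponds to a path of length at most $cR$ in $T$. So any walk in $G_K$ between two of $o,x,y$ has a vertex within $T$-distance $cR/2$ of $p$.

Choose such a vertex $z$ on an $xy$-walk that stays at depth at least $\ell$. Choose such a vertex $x'$ on a shortest $ox$-path. Then $d_T(x',z)\le cR$, so by (∗) the depth of $x'$ is at least $\ell-2c$. Thus $d(x,x')\le2cR$ and $d(x,z)\le3cR$. The same holds for $y$, so every bag has diameter at most $6cR$. Part 1 follows by moving both points up to their lowest common ancestor bag.

For part 2, let the children be $A$ and $B$. Let $a,b$ be their points in the first bag, and $a',b'$ their points in the second. Rule (M2) does not apply to $A$ and $B$, so $d(a,a')\le12c^2R$. Hence $d_T(a,a')\le24c^4r$, and (∗) joins $a$ to $a'$ by at most $24c^3$ edges. ∎

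### 5.2 Junction stars and face stars

Put $W=50c^3$. Following [4], take a heavy-light decomposition [17] of $\mathcal B$. On each heavy path, mark the bags at positions $W,2W,\dots$ from the top. The marked bags are the *junctions*. A *face* $F$ is the union of the bags in a component of unmarked bags, and $F^+$ is the union of $F$ with its adjacent junctions.

Any two junctions are at distance at least $W$ in $\mathcal B$. Indeed, if they lie on different heavy paths, the path between them contains a light edge and the first $W$ bags of one of those heavy paths.

A path of unmarked bags meets $O(\log n)$ heavy paths, in fewer than $W$ bags each. By Lemma 10, each $F^+$ therefore has diameter at most $D=O(c^4r\log n)$. Since junctions are not adjacent and the root bag is unmarked, both ends of each edge of $G_K$ lie in a common set $F^+$.

Assume that every child already has a spanning tree. We extend the union of these trees to a graph $S_K$ in two steps.

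1. For each junction $J$, take one point of $J$ from every child that meets $J$, and join these points by a star.
2. For each face $F$ in turn, take one point of $F^+$ from every current component that meets $F^+$, and join these points by a star.

**Lemma 11 (Connectedness).** *The graph $S_K$ is a spanning tree of $K$. For $x,y\in F^+$, the path $S_K[x,y]$ uses only the trees of children, the star of $F$, and the stars of junctions adjacent to $F$.*

*Proof.* **No cycles.** Step 2 joins distinct components, so it creates no cycle. A cycle in step 1 would give distinct junctions $J_1,\dots,J_q$ and distinct children $C_1,\dots,C_q$, with $q\ge2$, such that $C_j$ meets $J_j$ and $J_{j+1}$. Indices are taken modulo $q$.

Take the smallest subtree of $\mathcal B$ containing $J_1,\dots,J_q$, and suppress its other nodes of degree two. In the resulting tree, either some leaf is adjacent to another of the $J_j$, or two leaves share a neighbour. In both cases there are a leaf $J_j$ and a bag $B$, at distance at least $W/2$ from it in $\mathcal B$, such that $B$ lies on the path from $J_j$ to every other $J_l$. The distinct children $C_{j-1}$ and $C_j$ then both meet $J_j$ and $B$. This contradicts Lemma 10, since $W/2>24c^3$.

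**Connectivity.** Step 2 connects each $F^+$, and hence the ends of every edge of $G_K$. As $G_K$ is connected, so is $S_K$.

**Edges used.** Fix $F$. Let $S'$ consist of the trees of the children and the stars of the junctions adjacent to $F$. Each such junction $J$ lies in a single component of $S'$. Let $O_J$ be the union of $J$ and the bags that $J$ separates from $F$. The sets $O_J$ partition $K\setminus F$.

Label each point of $F$ by its own component of $S'$, and each point of $O_J$ by the component that contains $J$. A child either lies inside one $O_J$, or meets $J$ whenever it meets $O_J$. So the label is constant on each child. Every star other than that of $F$ lies inside one $O_J$, so the label is constant on it too.

Hence, just before $F$ is processed, the label is constant on every current component. A point of $F^+$ is labelled by its own component of $S'$. So two points of $F^+$ that are connected at this time are connected in $S'$. It follows that $S'$ and the star of $F$ connect all of $F^+$. The claim follows because paths in a tree are unique. ∎

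**Lemma 12 (Locality).** *For $x,y$ in a cluster $K$ of level $i$, every vertex of $S_K[x,y]$ is within $T$-distance $e_i=O(c^5r_i\log n)$ of $T[x,y]$.*

*Proof.* We use induction on $i$, with $e_0=0$. First let $xy$ be an edge of $G_K$, so that $x,y\in F^+$ for some face $F$. By Lemma 11, the path $S_K[x,y]$ consists of star edges and of subpaths inside children, and all of these have their ends in $F^+$. The ball of radius $cD$ around $x$ in $T$ contains $F^+$ and is convex. By induction, $S_K[x,y]$ stays within $T$-distance $cD+e_{i-1}$ of $x$.

For general $x,y$, apply this to each edge of the walk in (∗). The union of the resulting paths contains $S_K[x,y]$. We may thus take $e_i=e_{i-1}+cD+cr_i/2$, and the increments form a geometric series. ∎

Let $S$ be the tree of the last cluster. Let $\Delta(x,y)$ be the diameter under $d$ of the vertex set of $S[x,y]$, and put $\beta=\max_{x\neq y}\Delta(x,y)/d(x,y)$. If $r_{i-1}<d(x,y)\le r_i$, then $x$ and $y$ share a cluster of level $i$, so $\Delta(x,y)\le c\,d(x,y)+2e_i$. Therefore
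$$\beta=O(c^5\log n).$$

### 5.3 From small diameter to small length

A path of $S$ may zigzag at many scales, so its length can be much larger than its diameter. We show that any surplus in length can be charged to long edges.

Let $\lambda=8\beta c^2$. For $x\ne y$, let $\mu(x,y)$ be the length of the longest edge of $S[x,y]$, and define
$$w(x,y)=d(x,y)-\lambda\,\mu(x,y).$$

**Lemma 13.** *If distinct points $p_0,\dots,p_q$ appear in this order on a path of $S$, then $\sum_{j=1}^q w(p_{j-1},p_j)\le c\,d(p_0,p_q)$.*

*Proof.* Put $P_j=T[p_{j-1},p_j]$ and $\mu_j=\mu(p_{j-1},p_j)$. The *tips* of $P_j$ are its points within $T$-distance $2\beta c^2\mu_j$ of one of its ends. Their total length is at most $4\beta c^2\mu_j$.

Suppose that $z\in P_i\cap P_j$ with $i<j$, and put $\mu=\max(\mu_i,\mu_j)$. The $T$-paths of the edges of $S[p_{i-1},p_i]$ cover $P_i$. So some vertex $u$ of $S[p_{i-1},p_i]$ has $d_T(u,z)\le c\mu/2$. Likewise, some vertex $v$ of $S[p_{j-1},p_j]$ has $d_T(v,z)\le c\mu/2$.

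Now $d(u,v)\le c\mu$, and $S[u,v]$ contains $p_i$ and $p_{j-1}$. Both points are thus within distance $\beta c\mu$ of $u$, and within $T$-distance $2\beta c^2\mu$ of $z$. Hence $z$ lies in the tips of whichever of $P_i,P_j$ attains the maximum $\mu$.

It follows that a point on $m\ge2$ of the paths lies in the tips of at least $m-1\ge m/2$ of them. An interior point of an edge of $T$ that lies on exactly one of the paths belongs to $T[p_0,p_q]$. Integrating over $T$ gives
$$\sum_jd(p_{j-1},p_j)\le\sum_j\mathrm{len}(P_j)\le d_T(p_0,p_q)+8\beta c^2\sum_j\mu_j.$$
Since $d_T(p_0,p_q)\le c\,d(p_0,p_q)$, the lemma follows. ∎

Root $S$ at any point and give the root height $0$. Define the other heights by
$$h(x)=\max\{h(a)+w(a,x): a\text{ is a proper ancestor of }x\}.$$

**Lemma 14.** *If $a$ is a proper ancestor of $x$, then $h(x)-h(a)\ge w(a,x)$ and $|h(x)-h(a)|\le\lambda\Delta(a,x)$.*

*Proof.* The first inequality holds by definition, and $w(a,x)\ge-\lambda\Delta(a,x)$. It remains to bound $h(x)$ from above.

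Write $h(x)=\sum_lw(p_{l-1},p_l)$, where $p_0,\dots,p_q=x$ descends from the root. Let $p_j$ be the first of these points strictly below $a$. If $p_{j-1}=a$, then $w(p_{j-1},p_j)\le d(a,p_j)$. Otherwise $\mu(p_{j-1},p_j)\ge\mu(p_{j-1},a)$, which gives $w(p_{j-1},p_j)\le w(p_{j-1},a)+d(a,p_j)$.

In both cases the first $j$ terms sum to at most $h(a)+d(a,p_j)$. By Lemma 13, the remaining terms sum to at most $c\,d(p_j,x)$. So $h(x)-h(a)\le(1+c)\Delta(a,x)\le\lambda\Delta(a,x)$. ∎

*Proof of Theorem 8.* We turn the heights into a tree by gluing rays, as in Gromov's tree approximation [12]. For $x\ne y$, define
$$m(x,y)=\min_{uv\text{ an edge of }S[x,y]}\big(\min\{h(u),h(v)\}-2\lambda\,d(u,v)\big).$$
Then $m(x,y)\le h(u)$ for every vertex $u$ of $S[x,y]$. Also, $m(x,z)\ge\min\{m(x,y),m(y,z)\}$ for distinct $x,y,z$.

Hang a downward ray from height $h(x)$ for each $x\in Y$. Identify the rays of $x$ and $y$ at all heights up to $m(x,y)$. By the two inequalities, this yields a tree in which the tops of the rays are at distance
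$$d'(x,y)=h(x)+h(y)-2m(x,y).$$

**Upper bound.** Let $a$ be the lowest common ancestor of $x$ and $y$ in $S$. By Lemma 14, all heights on $S[x,y]$ are within $\lambda\Delta(x,y)$ of $h(a)$. Hence $m(x,y)\ge h(a)-3\lambda\Delta(x,y)$, and $d'(x,y)\le8\lambda\beta\,d(x,y)$.

**Lower bound.** By symmetry, assume that $d(a,x)\ge d(x,y)/2$. Let $\mu=\mu(a,x)$, and let $v$ be the lower end of a longest edge of $S[a,x]$. Lemma 14 gives $h(x)-h(v)\geq-\lambda\mu$, and therefore
$$h(x)-m(x,y)\ge h(x)-h(v)+2\lambda\mu\ge\lambda\mu.$$
It also gives
$$h(x)-m(x,y)\ge h(x)-h(a)\ge d(a,x)-\lambda\mu.$$
Averaging these bounds and using $h(y)\ge m(x,y)$, we get $d'(x,y)\ge d(x,y)/4$.

Scaled by $4$, the tree is a witness with distortion at most $32\lambda\beta=O(c^{12}\log^2n)$. All steps take polynomial time. ∎

## 6 The algorithm

### 6.1 Description of the algorithm

The algorithm receives a guess $c$ for $\mathrm{OPT}_k$. It maintains a nonempty set $Z\subseteq X$ of portals, and we write $\rho(x)=d(x,Z)$. For $j\in\{1,2,3\}$, distinct points $x,y\in X\setminus Z$ form a *$j$-link* if
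$$(2c)^j\,d(x,y)<\min\{\rho(x),\rho(y)\}.$$
The $1$-links, $2$-links and $3$-links partition $X\setminus Z$ into *coarse*, *medium* and *fine* components, respectively. Each partition refines the previous one. Adding portals only removes links.

**Cutting phase.** Let $Z$ consist of one arbitrary point, and put $U=X\setminus Z$. Repeat the following steps.

1. Run the tree test with parameter $c$ on each medium component contained in $U$. Whenever it succeeds, store the witness and remove the component from $U$.
2. If $U$ is empty, stop.
3. Let $\Phi$ be the number of ordered pairs in $(U\setminus Z)^2$ whose points lie in a common coarse component. Add to $Z$ the set of one or two points that minimizes the resulting value of $\Phi$, and remove these points from $U$.

The set $U$ is always a union of medium components. Step 3 can always decrease $\Phi$ by choosing a point of $U$, so the phase ends within $n$ rounds. At the end, every medium component lies in a set with a stored witness.

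**Construction phase.** We define the *anchors* of a set $A\subseteq X\setminus Z$ as follows. Scan $A$ by nondecreasing $\rho$, and make $x$ an anchor unless an earlier anchor is within distance $2c\rho(x)$ of it. Then:

- **(A1)** Every $x\in A$ has an anchor $a$ with $\rho(a)\le\rho(x)$ and $d(x,a)\le2c\rho(x)$.
- **(A2)** Distinct anchors $a,a'$ satisfy $d(a,a')>c\,(\rho(a)+\rho(a'))$.

A fine component is *short* if it has one anchor, and *long* otherwise. We partition $X\setminus Z$ into *pieces*. Each short fine component is a piece. Within each medium component, the long fine components, if there are any, together form one *long piece*.

The graph $G$ consists of the following edges:

- on each piece, a spanning tree of dilation at most $8\tau$, obtained from Lemma 3;
- an edge from each anchor of each piece to a nearest portal;
- on $Z$, a graph of dilation $O(\log n)$ and excess at most $|Z|$, obtained from Lemma 5.

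**Pruning phase.** Return $\mathrm{Greedy}_\Lambda(G)$, where $\Lambda=C\,c^{17}k\log^4n/(s+1)$ and $C$ is a sufficiently large constant.

### 6.2 Correctness

Assume that $c\ge\mathrm{OPT}_k$. Fix a graph $H$ on $X$ with $\mathrm{dil}(H)\le c$ and $\mathrm{ex}(H)\le k$, and fix a shortest path in $H$ for each pair of points. The *trace* of a coarse, medium or fine component is the connected subgraph of $H$ formed by its points and the paths of its links.

**Lemma 15 (Nesting).** *Traces avoid $Z$. The trace of a medium component lies in the coarse component containing it. The trace of a fine component lies in the medium component containing it.*

*Proof.* Let $v$ lie on the path of a $j$-link $xy$. Then $d(v,x)\le c\,d(x,y)$, so $(2c)^{j-1}d(v,x)<\rho(x)/2$. In particular, $\rho(v)>\rho(x)/2>0$. For $j\ge2$, it follows that $v=x$ or that $vx$ is a $(j-1)$-link. ∎

**Lemma 16 (Few portals).** *The cutting phase ends with $|Z|=O(k\log n)$.*

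*Proof.* Consider step 3 of some round.

**Few coarse components meet $U$.** From each coarse component that meets $U$, choose a medium component $A\subseteq U$. The tree test has failed on $A$. So a spanning tree of the trace of $A$ must contain a detour of $H$, since otherwise it would witness that $A$ is $c$-tree-like. The chosen traces are disjoint by Lemma 15. By Lemma 6, at most $k$ coarse components meet $U$. Denote their intersections with $U$ by $U_1,U_2,\dots$, so that $\Phi=\sum_i|U_i|^2$.

**Some choice makes progress.** Let $T_H$ be a spanning tree of $H$. Mark the ends of the edges of $H$ outside $T_H$. For each $U_i$, mark a vertex whose removal leaves at most $|U_i|/2$ points of $U_i$ in each component of $T_H$. Finally, mark the branching vertices of the smallest subtree that spans these marks. There are at most $6k$ marks.

Call the components of $H$ minus the marks *regions*. They are also the components of $T_H$ minus the marks. Each region has one or two marked neighbours, and fewer than $6k$ regions have two. Our *candidates* are the single marks and the neighbour pairs of these regions. There are at most $12k$ candidates.

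Each region contains at most half of each $U_i$. So at least $\Phi/2$ of the pairs counted by $\Phi$ do not lie inside one region. For each such pair, some candidate contains one of its points or separates them in $H$. Adding that candidate to $Z$ removes the pair from the count, because traces are connected and avoid $Z$.

Some candidate therefore decreases $\Phi$ by at least $\Phi/(24k)$. Step 1 never increases $\Phi$, and $1\le\Phi\le n^2$ while $U$ is nonempty. Hence there are $O(k\log n)$ rounds. ∎

**Lemma 17 (Excess).** *The graph $G$ has excess $O(k\log n)$.*

*Proof.* A piece with $q$ anchors contributes $q-1$ to the excess, and the graph on $Z$ contributes at most $|Z|$. It thus suffices to count the anchors of long pieces.

Let $M$ be obtained from $H$ by identifying all portals, keeping loops and parallel edges. Then $\mathrm{ex}(M)\le k+|Z|-1$. Consider a path in $H-Z$ between two anchors $a,a'$ of the same set. By (A2), its length is at least
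$$d(a,a')>c\,(\rho(a)+\rho(a'))\ge d_M(a,a').$$
So it is a detour of $M$.

For each long piece, form the union of the traces of its fine components. By Lemma 15, these unions avoid $Z$ and are disjoint for distinct long pieces. Let $Q$ be a connected component of such a union that contains $q\ge1$ anchors of the piece.

If $q=1$, then $Q$ contains the trace of a long fine component. It thus contains a path between two anchors of that fine component, and this path is a detour.

If $q\ge2$, take a spanning tree of $Q$. Choose $\lfloor q/2\rfloor$ disjoint pairs of anchors so that their paths in this tree have minimum total length. The paths are edge-disjoint, since two paths sharing an edge could be shortened by exchanging ends.

In both cases $Q$ contains at least $q/3$ edge-disjoint detours of $M$. By Lemma 6, the long pieces have at most $3(k+|Z|)$ anchors in total. Lemma 16 completes the proof. ∎

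**Lemma 18 (Dilation).** *The graph $G$ has dilation $O(c^{16}\log^2n)$.*

*Proof.* By (A1), every point $x$ has a portal $z_x$ with
$$d(x,z_x)\le3c\rho(x)\qquad\text{and}\qquad d_G(x,z_x)\le(16c\tau+1)\rho(x).$$
For $x\in Z$ we take $z_x=x$.

If $xy$ is a $3$-link, then $x$ and $y$ lie in one piece, and $d_G(x,y)\le8\tau\,d(x,y)$. Otherwise $\min\{\rho(x),\rho(y)\}\le8c^3d(x,y)$, so both values are at most $9c^3d(x,y)$. Then $d(z_x,z_y)=O(c^4)\,d(x,y)$. The route from $x$ through $z_x$ and $z_y$ to $y$ has length $O(c^4\tau+c^4\log n)\,d(x,y)$. ∎

### 6.3 Putting everything together

*Proof of Theorem 1.* The minimum spanning tree shows that $\mathrm{OPT}_k\le n-1$. Run the algorithm for every power of two $c$ with $2\le c\le2n$. Return the output of least dilation among those with at most $n-1+k+s$ edges. This takes polynomial time.

One of the guesses satisfies $\mathrm{OPT}_k\le c\le2\,\mathrm{OPT}_k$. For this guess, Theorem 7 and Lemmas 17 and 18 bound the excess of the output by
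$$k+O\Big(\frac{c^{17}k\log^4n}{\Lambda}\Big).$$
For large enough $C$ this is less than $k+s+1$, so the excess is at most $k+s$. By (G1), the dilation is at most $\Lambda\cdot\mathrm{dil}(G)=O\big(c^{33}k\log^6n/(s+1)\big)$. ∎

*Proof of Corollary 2.* Return the better of the graphs from Theorem 1 with $s=0$ and from Lemma 5 with $j=k$. If $k>n$, the latter has dilation $O(\log n)$. Otherwise, up to a constant factor, the approximation ratio is at most
$$\min\Big\{\mathrm{OPT}_k^{32}\,k\log^6n,\ \frac{n\log n}{k\,\mathrm{OPT}_k}\Big\}\le n^{32/33}k^{-31/33}\log^{38/33}n.$$
The inequality takes the geometric mean of the two terms with weights $1/33$ and $32/33$. ∎

The result extends to hosts with additional vertices.

**Corollary 19.** *If $X$ embeds with distortion $c$ into a weighted graph of excess at most $k\geq 1$, then one can compute in polynomial time a graph on $X$ of excess at most $k$ and dilation $O(c^{33}k\log^{39}n)$.*

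*Proof.* Filtser [18] proved that every weighted graph with $n$ terminals has a weighted minor on the terminals that preserves their distances within a factor $O(\log n)$. Taking minors does not increase the excess. Hence $\mathrm{OPT}_k=O(c\log n)$, and Theorem 1 applies. ∎

## 7 Conclusion

We have shown that the minimum dilation for a prescribed number of edges has a sublinear approximation in every metric space. We made no attempt to optimize the exponent $33$.

With an exact budget, our ratio improves on $n/k$ only for $k$ below about $\sqrt n$. The factor $k$ in Theorem 1 comes entirely from pruning the last unnecessary cycles. Can it be removed, so that dilation $(\mathrm{OPT}_k\log n)^{O(1)}$ is achieved with exactly the given budget?

A second question concerns spanners of bounded treewidth [7]. Such graphs can have linearly many independent cycles, so counting obstructions as we do gives no useful bound for them.
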